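# A short proof of the Asgharzadeh–Tousi theorem on non-Noetherian Cohen–Macaulay rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgharzadeh and Tousi defined a Cohen–Macaulay property for arbitrary commutative rings and proved five assertions about it. In particular, it holds for coherent regular rings and passes to suitable rings of invariants. We give a short proof of all five assertions that uses no theory of non-Noetherian grade. The coherent regular case follows from computing one Tor module in two ways. The method also shows that their notion satisfies Glaz's condition on invariant rings for arbitrary groups.

## 1. The theorem

Rings are commutative with $1\neq0$, and local rings need not be Noetherian. A ring is *coherent regular* if every finitely generated ideal is finitely presented and has finite projective dimension.

For a sequence $\mathbf x=x_1,\dots,x_\ell$ in $R$, put $\mathbf x^n=x_1^n,\dots,x_\ell^n$. For $m\ge n$, the natural map of Koszul complexes $K(\mathbf x^m;M)\to K(\mathbf x^n;M)$ multiplies $e_{j_1}\wedge\dots\wedge e_{j_i}$ by $(x_{j_1}\cdots x_{j_i})^{m-n}$. The top Čech cohomology module is
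$$H^\ell_{\mathbf x}(R)=\varinjlim_n R/(\mathbf x^n),$$
where each successive map is multiplication by $x_1\cdots x_\ell$. Its formation commutes with localization.

Following [AT, Definition 5.1], $\mathbf x$ is a *generalized parameter sequence* on $R$ if:

* **(P1)** for every finitely generated module $M$ and every $n\ge1$, there is $m\ge n$ such that $H_i(\mathbf x^m;M)\to H_i(\mathbf x^n;M)$ is zero for all $i\ge1$;
* **(P2)** $(\mathbf x)\neq R$;
* **(P3)** $H^\ell_{\mathbf x}(R)_{\mathfrak p}\neq0$ for every prime $\mathfrak p\supseteq(\mathbf x)$.

It is a *generalized strong parameter sequence* if every nonempty initial segment is a generalized parameter sequence. We call such sequences **admissible**. (The arXiv text of [AT, Definition 5.1(iii)] omits the word "generalized" for the initial segments. We use the meaning required by its proofs; see §5.2.)

The ring $R$ is *Cohen–Macaulay in the sense of generalized Hamilton–Marley*, or **GHM**, if every admissible sequence is a regular sequence.

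**Theorem** ([AT, Theorem 1.2]).

* **(i)** A Noetherian ring is Cohen–Macaulay if and only if it is GHM.
* **(ii)** Coherent regular rings are GHM.
* **(iii)** Let $R$ be GHM, and let $G$ be a finite group of automorphisms of $R$ whose order is a unit in $R$. If $R$ is a finitely generated $R^G$-module, then $R^G$ is GHM.
* **(iv)** If $R$ is Noetherian and Cohen–Macaulay, then $R[X_1,X_2,\dots]$ is GHM.
* **(v)** If $R_{\mathfrak p}$ is GHM for every prime $\mathfrak p$, then $R$ is GHM.

## 2. Earlier proofs and what is new

**Earlier proofs.** In [AT], part (ii) is deduced from a stronger theorem of Hamilton and Marley [HM, Theorem 4.8], in which (P1) is assumed only for $M=R$. That theorem rests on polynomial grade, the non-Noetherian Auslander–Buchsbaum formula, and Schenzel's comparison of Čech and local cohomology [S]. Hummel and Marley [HuM] extend it to coherent Gorenstein rings, using a non-Noetherian Auslander–Bridger formula. Recent work [A2] still quotes [HM] for this case.

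Part (iv) is deduced in [AT] from the equality of height and Koszul grade for all ideals of $R[X_1,X_2,\dots]$. This passes through their Theorems 4.1, 3.3 and 3.4 and a comparison of several notions of grade. It also follows from a later theorem on direct limits [ADT, Proposition 4.2].

Part (iii) is proved in [AT] by localizing the ring of invariants, transporting localized Čech cohomology between conjugate primes, and using the transitivity of $G$ on the primes of a fibre.

**What is new.**

1. Parts (ii), (iv) and the forward direction of (i) are reduced to two elementary properties of the last element of the sequence (Lemma 1).
2. Part (ii) then follows from one Tor computation (Lemma 2). Polynomial grade, the Auslander–Buchsbaum formula and Schenzel's theorem are neither used nor reproved.
3. Part (iv) and the forward direction of (i) become a single application of Noetherian unmixedness.
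4. In (iii), the polynomial $\prod_{\sigma\in G}(T-\sigma b)$ replaces the localization and transitivity argument.
5. As a by-product, Lemmas 1 and 2 give Glaz's condition on invariants for arbitrary groups (§5.1).

**Credit.** Lemma 1 extends one direction of the description of length-one parameters in [HM, Corollary 3.5]. Induction on length and localization at a weakly associated prime are also used in [HM]. Examining the last map of a minimal resolution is a classical idea of Auslander and Buchsbaum. Averaging over $G$ is as in Hochster–Eagon [HE] and [AT]. The arguments for (v) and the converse in (i) are the standard ones, included for completeness.

**Background used.** Besides basic facts on Koszul complexes and Tor, the proof uses the following textbook results.

* Over a coherent ring, $(I:y)$ is finitely generated whenever $I$ is. A finitely presented module of finite projective dimension has a finite resolution by finitely generated projective modules [G1, Chapter 2].
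* A Noetherian Cohen–Macaulay ring has no embedded primes. It remains Cohen–Macaulay after adjoining finitely many variables or dividing by a regular sequence [BH, §2.1].
* Only for the converse in (i), we use the Artin–Rees lemma, Krull's height theorem and Grothendieck's nonvanishing theorem. The last says that $H^d_{\mathbf x}(R)\neq0$ if $\mathbf x$ is a system of parameters of a $d$-dimensional Noetherian local ring [BH, §3.5].

## 3. Two lemmas

Throughout, $\mathbf z$ denotes a possibly empty sequence. The empty sequence counts as regular.

**Lemma 1.** *Let $\mathbf x=(\mathbf z,y)$ be a generalized parameter sequence on $R$, and put $A=R/(\mathbf z)$.*

* **(a)** *For every finitely generated $A$-module $M$, there is $n\ge0$ such that $y$ acts injectively on $y^nM$.*
* **(b)** *The element $y$ lies in no minimal prime of $A$.*

*Proof.* (a) By (P1), choose $m\geq 1$ such that $H_1(\mathbf x^m;M)\to H_1(\mathbf x;M)$ is zero. Let $e$ be the Koszul basis vector belonging to $y$. Since $\mathbf z$ kills $M$, every boundary in $K_1(\mathbf x;M)$ has $e$-coordinate zero. If $u\in M$ and $y^mu=0$, then $ue$ is a cycle in $K_1(\mathbf x^m;M)$. Its image $y^{m-1}ue$ is a boundary, so $y^{m-1}u=0$. Take $n=m-1$.

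(b) Suppose $y$ lies in a prime $\mathfrak p$ minimal over $(\mathbf z)$. For each $n$ there is $k$ with $y^k\in(\mathbf z^n)R_{\mathfrak p}$, and hence $(x_1\cdots x_\ell)^k\in(\mathbf z^{n+k})R_{\mathfrak p}$. So the transition map $R_{\mathfrak p}/(\mathbf x^n)\to R_{\mathfrak p}/(\mathbf x^{n+k})$ is zero. Thus $H^\ell_{\mathbf x}(R)_{\mathfrak p}=0$, contrary to (P3). ∎

**Lemma 2.** *Let $R$ be coherent regular, let $\mathbf z$ be a regular sequence of length $r$, and put $A=R/(\mathbf z)$. Suppose that $y\in R$ lies in no minimal prime of $A$ and acts injectively on $B=y^nA$ for some $n$. Then $y$ acts injectively on $A$.*

*Proof.* Since $R$ is coherent regular, $B\cong R/((\mathbf z):y^n)$ has a finite resolution by finitely generated projective modules.

Suppose $ya=0$ with $0\neq a\in A$. Let $\mathfrak p$ be a prime minimal over $\operatorname{Ann}_R(a)$. It contains a minimal prime of $(\mathbf z)$, and that prime does not contain $y$. Hence $B_{\mathfrak p}\neq0$. Localize at $\mathfrak p$. Now $R$ is local, $a\neq0$, $B\neq0$, and every element of the maximal ideal has a power that kills $a$.

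The resolution of $B$ is now free. Splitting off a summand $R\xrightarrow{\sim}R$ whenever a matrix has a unit entry, we obtain a resolution
$$0\to F_d\xrightarrow{\ \partial\ }F_{d-1}\to\dots\to F_0$$
of $B$ with $F_d\neq0$ and all matrix entries in the maximal ideal. If $d=0$, put $F_{-1}=0$ and $\partial=0$.

Let $\mathfrak c$ be the ideal generated by the finitely many entries of $\partial$. A power of $\mathfrak c$ kills $a$, so $\mathfrak c$ kills some nonzero multiple $b$ of $a$. If $f$ is a basis vector of $F_d$, then $f\otimes b$ is a nonzero element of
$$\ker(\partial\otimes A)=\operatorname{Tor}^R_d(B,A),$$
and it is killed by $y$.

On the other hand, the Koszul complex of $\mathbf z$ resolves $A$, and $\mathbf z$ kills $B$. Therefore
$$\operatorname{Tor}^R_d(B,A)\cong H_d(\mathbf z;B)\cong B^{\binom rd}.$$
The element $y$ acts injectively on this module, a contradiction. ∎

## 4. Proof of the theorem

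Admissible sequences generate proper ideals, and their initial segments are admissible. By induction on length, a ring $R$ is therefore GHM as soon as the following holds:

> $(*)$ If $(\mathbf z,y)$ is admissible and $\mathbf z$ is regular, then $y$ acts injectively on $A=R/(\mathbf z)$.

### Part (ii)

Lemma 1, with $M=A$, gives the hypotheses of Lemma 2. Lemma 2 gives $(*)$. ∎

### Part (iv) and the forward direction of (i)

Let $R$ be a polynomial ring in any set of variables, possibly empty, over a Noetherian Cohen–Macaulay ring. Take $(\mathbf z,y)$ as in $(*)$. Only finitely many variables occur in this sequence. So $R=C[Y]$, where $C$ is a Noetherian Cohen–Macaulay ring containing the sequence and $Y$ is the set of remaining variables. Then $\mathbf z$ is regular on $C$, and $A=(C/\mathbf zC)[Y]$.

If $y$ is a zero-divisor on $A$, comparing coefficients shows that it is one on $C/\mathbf zC$. This ring has no embedded primes, so $y$ lies in one of its minimal primes $\mathfrak p$. Then $y$ lies in the minimal prime $\mathfrak p[Y]$ of $A$, contrary to Lemma 1(b). ∎

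### The converse in (i)

Let $R$ be Noetherian and GHM. Every sequence $\mathbf x$ satisfies (P1). Indeed, for $i\geq 1$ let $Z$ be the module of cycles in $K=K_i(\mathbf x^n;M)$. The cycles of $K_i(\mathbf x^m;M)$ map into $Z\cap(\mathbf x)^{m-n}K$. By Artin–Rees, this lies in $(\mathbf x^n)Z$ for large $m$. The module $(\mathbf x^n)Z$ consists of boundaries, since $(\mathbf x^n)$ kills $H_i(\mathbf x^n;M)$.

Let $\mathfrak p$ be a prime of height $h$. By prime avoidance and Krull's theorem, choose $x_1,\dots,x_h\in\mathfrak p$ such that, for each $i$, all minimal primes of $(x_1,\dots,x_i)$ have height $i$. By Grothendieck's theorem, $H^i_{x_1,\dots,x_i}(R)$ is nonzero at these primes, and hence at every prime containing $(x_1,\dots,x_i)$. The sequence is thus admissible, so it is regular. Therefore $\operatorname{depth}R_{\mathfrak p}\ge h$, and $R$ is Cohen–Macaulay. ∎

### Part (iii)

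Put $S=R^G$. Averaging over $G$ is an $S$-linear retraction $R\to S$, so
$$S/\mathfrak a\to R/\mathfrak aR\quad\text{is injective for every ideal }\mathfrak a\subseteq S.\tag{1}$$

We show that a generalized parameter sequence $\mathbf x$ on $S$ is also one on $R$. Condition (P1) holds because finitely generated $R$-modules are finitely generated over $S$. Condition (P2) follows from (1).

For (P3), let $\mathfrak q\supseteq\mathbf xR$ be prime. By (P3) for $S$, some $\eta\in H^\ell_{\mathbf x}(S)$ has $\operatorname{Ann}_S(\eta)\subseteq\mathfrak q\cap S$. By (1), $H^\ell_{\mathbf x}(S)\subseteq H^\ell_{\mathbf x}(R)$. The group $G$ acts semilinearly on $H^\ell_{\mathbf x}(R)$ and fixes $\eta$. So $\mathfrak b=\operatorname{Ann}_R(\eta)$ is a $G$-stable ideal with $\mathfrak b\cap S\subseteq\mathfrak q$.

Each $b\in\mathfrak b$ is a root of $\prod_{\sigma\in G}(T-\sigma b)$, whose nonleading coefficients lie in $\mathfrak b\cap S$. Hence $b^{|G|}\in\mathfrak q$. Thus $\mathfrak b\subseteq\mathfrak q$, which means that $\eta$ is nonzero in $H^\ell_{\mathbf x}(R)_{\mathfrak q}$. This proves (P3).

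It follows that an admissible sequence $(\mathbf z,y)$ on $S$ is admissible on $R$, and hence regular on $R$. So $y$ acts injectively on $R/\mathbf zR$, and by (1) on $S/\mathbf zS$. ∎

### Part (v)

Let $(\mathbf z,y)$ be admissible. The module $(0:_Ay)$ is killed by $(\mathbf z,y)$, so it suffices to show that it vanishes at each prime $\mathfrak p\supseteq(\mathbf z,y)$.

The sequence remains admissible on $R_{\mathfrak p}$. For each initial segment, (P2) and (P3) are immediate. Condition (P1) holds because every finitely generated $R_{\mathfrak p}$-module is the localization of a finitely generated $R$-module. Since $R_{\mathfrak p}$ is GHM, $(0:_Ay)_{\mathfrak p}=0$. ∎

This completes the proof of the theorem.

## 5. Two complements

Nothing in this section is used above.

### 5.1. Arbitrary groups

As recorded in [AT, Conjecture 1.1], Glaz [G2, G3] asked for a notion of Cohen–Macaulayness that satisfies (i), (ii) and the statement below. The theorem gives this statement for finite groups of invertible order. Our lemmas remove that restriction, so GHM meets all three requirements. I do not know of an earlier proof of this.

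**Proposition.** *Let $R$ be coherent regular, let $G$ be any group of automorphisms of $R$, and put $S=R^G$. Suppose that $R$ is a finitely generated $S$-module and that there is an $S$-linear retraction $\rho:R\to S$. Then $S$ is GHM.*

We use two further published results. Every localization of a coherent regular ring at a prime is an integrally closed domain [G1, §6.2]. Going-down holds for an integral extension of domains whose base is integrally closed [M, Theorem 9.4].

*Proof.* We first show that $S\subseteq R$ satisfies going-down. Fix a prime $\mathfrak p$ of $S$, and write $R_{\mathfrak p}=R\otimes_SS_{\mathfrak p}$.

For $s\in S$, the ideal $\operatorname{Ann}_R(s)$ is finitely generated and is locally either zero or the unit ideal. It is therefore generated by a unique idempotent $e$, and uniqueness gives $e\in S$. Let $\mathfrak q$ be a prime of $R$ over $\mathfrak p$. If $s$ vanishes in $R_{\mathfrak q}$, then $e\notin\mathfrak p$, so $s$ vanishes in $S_{\mathfrak p}$. Thus $S_{\mathfrak p}\to R_{\mathfrak q}$ is injective for every such $\mathfrak q$. At least one such $\mathfrak q$ exists by lying over, so $S_{\mathfrak p}$ is a domain.

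Suppose a fraction $a/b$, with $a,b\in S_{\mathfrak p}$ and $b\neq 0$, is integral over $S_{\mathfrak p}$. Then $a\in bR_{\mathfrak q}$ for all $\mathfrak q$ over $\mathfrak p$. These primes give all the maximal ideals of $R_{\mathfrak p}$, so $a\in bR_{\mathfrak p}$. Applying $\rho$ gives $a\in bS_{\mathfrak p}$. Hence $S_{\mathfrak p}$ is integrally closed.

For each $\mathfrak q$ over $\mathfrak p$, the image of $R_{\mathfrak p}$ in $R_{\mathfrak q}$ is a domain that contains $S_{\mathfrak p}$ and is integral over it. By going-down for this extension, every prime inside $\mathfrak p$ is the contraction of a prime inside $\mathfrak q$. So $S\subseteq R$ satisfies going-down.

We now show, by induction on length, that every admissible sequence $(\mathbf z,y)$ on $S$ is regular on $R$. The retraction gives (1), so the sequence generates a proper ideal of $R$. By induction, $\mathbf z$ is regular on $R$. Put $A=R/\mathbf zR$.

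Lemma 1(a), applied over $S$ to the finitely generated module $A$, shows that $y$ acts injectively on some $y^nA$. By going-down, minimal primes of $\mathbf zR$ contract to minimal primes of $\mathbf zS$, so by Lemma 1(b) they do not contain $y$. Lemma 2 now shows that $y$ acts injectively on $A$, completing the induction. By (1), the sequence is also regular on $S$. ∎

### 5.2. The wording of the definition

Read literally, [AT, Definition 5.1(iii)] asks only that the initial segments be parameter sequences in the sense of [HM]. This would reproduce the original Hamilton–Marley notion, whereas the proof of (iii) in [AT] uses (P1) for all finitely generated modules. In fact, (iii) is false under the literal reading. The following example uses trivial extensions to remove all parameters, as in [A1, §4].

Put $V=\mathbb Q[[t]]$, $F=\bigoplus_{n\ge1}V$ and $N=\bigoplus_{n\ge1}V/t^nV$. Define
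$$S=V\ltimes(V/tV\oplus F),\qquad M=V\ltimes N,\qquad R=S\ltimes M.$$
Here $M$ is a quotient ring of $S$, so $R$ is generated by two elements as an $S$-module. The involution $(s,m)\mapsto(s,-m)$ of $R$ has fixed ring $S$.

By [HM, Corollary 3.5], a parameter is a nonunit $x$ that lies in no minimal prime and for which the ideals $(0:x^n)$ stabilize. In $S$, the element $t$ is both a parameter and a zero-divisor. In $R$, any element that is neither a unit nor nilpotent acts on the ideal $N$ as a nonzero nonunit of $V$. The annihilators of its powers therefore do not stabilize, so $R$ has no parameters. Thus $R$ is Cohen–Macaulay in the sense of Hamilton–Marley, while $S$ is not.
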